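\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\OOO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\quot}{/\!\!/}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Quotients and Separating Morphisms]{Quotients and Separating Morphisms:\\ Short Proofs and a Correction}
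\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\name{Dufresne} and \name{Kraft} compare the quotient $X\quot G$ of a normal affine variety, which need not be of finite type, with the target of a separating morphism. We give a short proof of their theorem from textbook facts about varieties. One of its assertions, that a certain bijection is a homeomorphism, is false. We give a counterexample and determine exactly when it holds. All other assertions are proved as stated.

We also reprove their description of the separating variety of a representation of $\Ga$, with an identity between $2\times2$ matrices in place of \name{Luna}'s Slice Theorem.
\end{abstract}

\maketitle

\section{Introduction}

When an algebraic group $G$ acts on a normal affine variety $X$, the invariant functions define a morphism
$$
\pi\colon X\to X\quot G:=\Spec\OOO(X)^G .
$$
For non-reductive $G$ the target may fail to be a variety, and $\pi$ may fail to be onto. Finitely many invariants nevertheless suffice to tell the fibers of $\pi$ apart. They define a \emph{separating morphism} $\phi\colon X\to Y$ to an affine variety, and one wants to know how much of $X\quot G$ can be read off from $Y$.

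Building on ideas of \name{Nagata} \cite{Na}, \name{Winkelmann} \cite{Wi} showed that $\OOO(X)^G$ is the ring of functions on an open subset of a suitable $Y$ (see also \cite{Du}). The main theorem of \name{Dufresne} and \name{Kraft} \cite[Theorem~4.3]{DK} extends this to seven statements (a)--(g) comparing $X\quot G$ with $Y$.\footnote{Numbering and wording of \cite{DK} and \cite{Wi} always refer to the arXiv versions.} Their proof, the only one known to us, lifts chains of subvarieties from $Y$ to $X\quot G$. It quotes generic finite generation from \cite{DeKe08}, a generic form of \name{Noether} normalization, \name{Nagata}'s theorem that $\OOO(X)^G$ is a \name{Krull} ring, and a lemma of \name{Winkelmann} on its primes of height one.

The proof in section~\ref{sep.sec} quotes none of these results and lifts no chains. It rests on three observations.
{\it
\begin{itemize}
\item Dimension and codimension of a point of $\pi(X)$ depend only on the transcendence degree of its residue field, and this degree can be computed in $Y$.
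\item If $X\quot G\to Y$ is birational and $Y$ is normal, then it is an isomorphism over the interior of $\phi(X)$.
\item A quotient of invariants which is not regular has a pole along a divisor of $X$ whose image in $X\quot G$ has codimension one.
\end{itemize}
}
\noindent
The first gives (a). With the other two, the five statements (c)--(g) all become properties of a single open subset of $X\quot G$.

One clause of the theorem cannot be proved, because it is false. Statement (b) says that $\pi(X)\to\phi(X)$ is a homeomorphism. This map is always a continuous bijection, but section~\ref{exa.sec} shows that its inverse can be discontinuous, already for a linear action of $\Ga$ on $\Aff^4$. Proposition~\ref{homeo.prop} gives a necessary and sufficient condition for it to be a homeomorphism.

The other principal result of \cite{DK}, Theorem~7.5, lists the components of the separating variety of a representation of $\Ga$. The indecomposable case is due to \name{Dufresne} and \name{Kohls} \cite{DuKo}. In section~\ref{sepvar.sec}, which is independent of the rest, we prove this result in full, without the Slice Theorem and the criterion of \name{Igusa} used in \cite{DK}.

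\section{General Setup and Notation}\label{setup.sec}

\subsection*{Invariants}
We work over an algebraically closed field $\kk$, of any characteristic until section~\ref{sepvar.sec}. Let $X$ be an irreducible normal affine $G$-variety, and put
$$
B:=\OOO(X),\quad R:=B^G,\quad Z:=X\quot G=\Spec R,\quad K:=Q(R),\quad n:=\tdeg_\kk K,
$$
where $Q$ denotes the field of fractions. (If one only assumes that $R$ is a domain, one may replace $X$ by a component and $G$ by its stabilizer.) A regular function which is a quotient of invariants is invariant, so
\begin{equation}\label{cap.eq}
R=B\cap K .
\end{equation}
This is all that section~\ref{sep.sec} uses about the action. The \emph{algebraic locus} $Z_\alg$ is the union of the open subschemes of $Z$ of finite type over $\kk$.

\subsection*{Points}
Points and images are understood in the sense of schemes. For a point $z$ we write $\kappa(z)$ for the residue field, $d(z):=\tdeg_\kk\kappa(z)$, and $\height z$ for the height of the corresponding prime ideal. The codimension of a closed set is the least height of its points.

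The function $d$ drops strictly under proper specialization in $Z$. Indeed, for primes $\pp\subsetneq\pp'$, elements which are algebraically independent modulo $\pp'$, together with one element of $\pp'\setminus\pp$, are algebraically independent modulo $\pp$. Therefore
\begin{equation}\label{ineq.eq}
\dim\overline{\{z\}}\le d(z)\quad\text{and}\quad \height z\le n-d(z)\qquad\text{for all }z\in Z.
\end{equation}

\subsection*{Separation}
A dominant invariant morphism $\phi\colon X\to Y$ to an affine variety amounts to a finitely generated subalgebra $S:=\OOO(Y)\subset R$. We write $\bar\phi\colon Z\to Y$ for the induced morphism, so that $\phi=\bar\phi\circ\pi$.

\begin{defn}[{\cite[section~2.3.2]{DeKe02}, \cite[section~4]{DK}}]
The morphism $\phi$ is \emph{separating} if $\phi(x)=\phi(x')$ implies $\pi(x)=\pi(x')$ for $x,x'\in X(\kk)$. It is \emph{strongly separating} if moreover $Q(S)=K$.
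\end{defn}

\subsection*{Algebraic varieties}
Apart from the Nullstellensatz, the dimension theory of varieties and the finiteness of integral closure, we use three standard facts.
\begin{itemize}
\item The image of a morphism of varieties is constructible (\name{Chevalley}).
\item A rational function on a normal variety is regular at every point which lies on none of its polar divisors.
\item An injective birational morphism from an irreducible variety to a normal variety is an open immersion (\name{Zariski}'s Main Theorem, see \cite[III.9]{Mu}).
\end{itemize}
The last one enters only in statement (g) of Theorem~\ref{main.thm}, which for trivial $G$ is itself a form of \name{Zariski}'s theorem.

\section{A Counterexample}\label{exa.sec}

Let $\Ga$ act on $X=\Aff^4$ by
$$
s\cdot(x_1,x_2,y_1,y_2)=(x_1,x_2,y_1+sx_1,y_2+sx_2),
$$
and put $\Delta:=x_1y_2-x_2y_1$. For $i=1,2$ we have $B_{x_i}=\kk[x_1,x_2,\Delta]_{x_i}[y_i]$, whose invariants are $\kk[x_1,x_2,\Delta]_{x_i}$. Intersecting these two rings gives $R=\kk[x_1,x_2,\Delta]$. Thus $Z=\Aff^3$, and
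$$
\pi(X)=\{(x_1,x_2,\Delta)\mid (x_1,x_2)\ne(0,0)\}\cup\{0\}.
$$
The quadric cone $Y:=\{(a_1,a_2,b_1,b_2)\mid a_1b_2=a_2b_1\}\subset\Aff^4$ is normal. Consider
$$
\phi:=(x_1,x_2,x_1\Delta,x_2\Delta)\colon X\to Y.
$$
The map $\bar\phi$ is birational and is injective on $\pi(X)$, so $\phi$ is dominant and strongly separating. The set $\pi(X)\cap\{\Delta=1\}$ is closed in $\pi(X)$. Its image is the punctured plane $\{(a,a)\mid a\in\Aff^2\setminus\{0\}\}$, whose closure contains $0=\phi(0)$. Hence \emph{$\pi(X)\to\phi(X)$ is not a homeomorphism}, whether one uses all points or only $\kk$-rational ones. The same cone serves for a different counterexample in \cite[Appendix]{Wi}.

The proof of (b) in \cite{DK} claims that $\overline{\phi(A)}\subset\overline{\phi(A')}$ implies $\overline{\pi(A)}\subset\overline{\pi(A')}$ for irreducible closed $A,A'\subset X$. This fails here for $A=\{0\}$ and $A'=\{\Delta=1\}$. The same inference is made there when chains are lifted in the proof of (a), so the argument below also repairs that step.

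\section{Separating Morphisms}\label{sep.sec}

\subsection*{Main results}
The following is \cite[Theorem~4.3]{DK}, with ``homeomorphism'' corrected to ``continuous bijection'' in (b).

\begin{thm}\label{main.thm}
Let $\phi\colon X\to Y$ be a dominant separating morphism to a normal affine variety. Put $M:=Z\setminus\pi(X)$ and $N:=Y\setminus\phi(X)$, where $Z=X\quot G$.
\begin{enumerate}
\item Every irreducible closed $A\subset X$ satisfies
$$
\dim\overline{\pi(A)}=\dim\overline{\phi(A)}\quad\text{and}\quad
\codim_Z\overline{\pi(A)}=\codim_Y\overline{\phi(A)}.
$$
Moreover, $\dim Z=\dim Y=\tdeg_\kk\OOO(X)^G$.
\item $\bar\phi$ restricts to a continuous bijection $\pi(X)\to\phi(X)$.
\item $\codim_Z\overline M>1$.
\end{enumerate}
If $\phi$ is strongly separating, then in addition:
\begin{enumerate}\setcounter{enumi}{3}
\item $\OOO(X)^G=\OOO(Y\setminus\overline N)$.
\item $\bar\phi^{-1}(Y\setminus\overline N)$ lies in $Z_\alg$ and is mapped isomorphically onto $Y\setminus\overline N$.
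\item $\codim_Z(Z\setminus Z_\alg)>1$.
\item $\bar\phi$ restricts to an open immersion $Z_\alg\setminus\overline M\hookrightarrow Y$.
\end{enumerate}
\end{thm}

We will see that the open sets in (e) and (g) coincide. The next result, which is not needed for the theorem, settles when the original form of (b) is valid.

\begin{prop}\label{homeo.prop}
Let $\phi\colon X\to Y$ be dominant and separating with $Y$ normal, and let $H$ be the union of the components of $\overline N$ of codimension one in $Y$. Then $\pi(X)\to\phi(X)$ is a homeomorphism if and only if $\phi(X)\cap H=\emptyset$.
\end{prop}

\subsection*{Proof of Theorem~\ref{main.thm}}
We use four short lemmas, of which only the first involves separation. Its proof is the usual one for radicial morphisms; for the generic point compare \cite[section~2.3.2]{DeKe02}.

\begin{lem}\label{sep.lem}
Over each $y\in\phi(X)$ there is exactly one $z\in\pi(X)$, and $\kappa(z)/\kappa(y)$ is purely inseparable. In particular, $d(z)=d(y)$.
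\end{lem}

\begin{proof}
For $r\in R$, the element $r\otimes1-1\otimes r$ of $B\otimes_SB$ vanishes at all $\kk$-points, so it is nilpotent. Hence two homomorphisms from $B$ to a field which agree on $S$ agree on $R$.

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\kappa(y)$. If $z=\pi(x)$ lies over $y$, then $\kappa(y)$-embeddings $\kappa(z)\to\Omega$ exist, and each of them extends to $\kappa(x)$. So the composite $R\to\kappa(z)\to\Omega$ depends neither on $z$ nor on the embedding. Thus $z$ is unique, and so is the embedding, which means that $\kappa(z)/\kappa(y)$ is purely inseparable.
\end{proof}

The second lemma is a local version of \name{Richardson}'s Lemma \cite[II.3.4]{Kr}. Its last sentence recovers generic finite generation (cf.\ \cite{DeKe08}).

\begin{lem}\label{open.lem}
Let $S'\subset R'\subset B'$ be $\kk$-domains with $S'$ and $B'$ finitely generated and $Q(S')=Q(R')$. Let $0\ne f\in S'$ be such that $\Spec S'_f$ is normal and lies in the image of $\Spec B'$. Then $R'_f=S'_f$. Such $S'$ and $f$ exist for every subalgebra $R'\subset B'$.
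\end{lem}

\begin{proof}
Suppose that $r\in R'$ has a pole along a prime divisor of $\Spec S'_f$. Then $1/r$ is regular and zero at the generic point of this divisor, hence also at a point of $\Spec B'$ above it. This contradicts $r\in B'$. So $R'\subset S'_f$.

The algebra $S'$ exists because the subfield $Q(R')$ of $Q(B')$ is finitely generated over $\kk$. The element $f$ exists because the normal locus of $\Spec S'$ and the image of $\Spec B'$ both contain a dense open set.
\end{proof}

The first formula of the third lemma is known \cite{Gi}. For the second we adapt a device which \name{Winkelmann} uses for primes of height one \cite[Lemma~8]{Wi}.

\begin{lem}\label{dim.lem}
If $z\in\pi(X)$, then $\dim\overline{\{z\}}=d(z)$ and $\height z=n-d(z)$.
\end{lem}

\begin{proof}
By \eqref{ineq.eq} only lower bounds are needed. Let $x$ be a closed point of the fiber $\pi^{-1}(z)$. The fiber is of finite type over $\kappa(z)$, so $d(x)=d(z)$. Let $\pp\subset R$ and $\PP\subset B$ be the ideals of $z$ and $x$. Lemma~\ref{open.lem}, applied to $R/\pp\subset B/\PP$, shows that a dense open subset of $\overline{\{z\}}$ is a variety. Its dimension is $d(z)$, which gives the first formula.

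Likewise $Z_f$ is a variety for some $0\neq f\in R$, so the second formula holds at the points of $Z_f$. Suppose that $f(z)=0$. Extend $f$ to a system of parameters $f,g_2,\dots,g_m$ of $\OOO_{X,x}$, and let $x'\in X$ be given by a minimal prime over $(g_2,\dots,g_m)$. Then $x'$ specializes to $x$, $f(x')\ne0$, and $d(x')=d(x)+1$. So $z':=\pi(x')$ lies in $Z_f$ and specializes properly to $z$. Hence
$$
\height z\ \ge\ \height z'+1\ =\ n-d(z')+1\ \ge\ n-d(x')+1\ =\ n-d(z). \qedhere
$$
\end{proof}

The last lemma yields at once both results of \name{Nagata} and \name{Winkelmann} quoted in \cite{DK} (see \cite[Lemmas~1, 2 and~6]{Wi}). Minimizing a ratio of valuations is an old idea, familiar from the asymptotic theory of ideals of \name{Samuel} and \name{Rees}.

\begin{lem}\label{pole.lem}
Let $\qq\subset R$ be a prime and $h\in K\setminus R_\qq$. Then $\qq$ contains a prime $\pp\in\pi(X)$ of height one with $h\notin R_\pp$. Consequently, $\pi(X)$ contains all primes of height one, and $R=\bigcap_{\height\pp=1}R_\pp$.
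\end{lem}

\begin{proof}
Let $v_1,\dots,v_m$ be the valuations of the polar prime divisors of $h$ on $X$, and put $\pp_i:=\{r\in R\mid v_i(r)>0\}$. Then $\pp_i\in\pi(X)$ and $h\notin R_{\pp_i}$; in particular $\pp_i\neq0$. We are free to multiply $h$ by elements of $R\setminus\qq$. This creates no new poles and lets us remove those with $\pp_i\not\subset\qq$. By \eqref{cap.eq} some pole remains. Replace $\qq$ by a minimal one among the remaining $\pp_i$, call it $\pp$, and repeat this step. Now $\pp_i=\pp$ for all $i$.

For $0\ne b\in\pp$ write
$$
\min_i\frac{v_i(b)}{-v_i(h)}=\frac st
$$
with positive integers $s,t$. Then $b^th^s$ has no pole on $X$, so it lies in $R$ by \eqref{cap.eq}. One of the $v_i$ is zero on it, so it is a unit of $R_\pp$. It follows that any two non-zero elements of $\pp$ have positive powers which differ by a unit of $R_\pp$. A prime inside $\pp$ containing one of them thus contains them all, and $\height\pp=1$.

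For the two consequences, take $h=1/a$ with $0\ne a\in\qq$ when $\height\qq=1$, and recall that $R$ is the intersection of all its local rings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
(a) Let $z\in Z$ and $y\in Y$ be the images of the generic point of $A$. By Lemma~\ref{sep.lem} we have $d(z)=d(y)$, and the case $A=X$ gives $n=\dim Y$. By Lemma~\ref{dim.lem} both dimensions equal $d(z)$ and both codimensions equal $n-d(z)$.

\smallskip
(b) This is part of Lemma~\ref{sep.lem}.

\smallskip
Statement (c) does not involve $\phi$. To prove it we may replace $S$ by its integral closure in the finite extension $K$ of $Q(S)$, which lies in $B\cap K=R$. So from now on $\phi$ is strongly separating. Let $Y^\circ:=Y\setminus\overline N$ be the interior of $\phi(X)$, and put $Z^\circ:=\bar\phi^{-1}(Y^\circ)$.

\smallskip
(e) Lemma~\ref{open.lem} gives $R_f=S_f$ whenever $Y_f\subset Y^\circ$. Hence $Z^\circ\to Y^\circ$ is an isomorphism. Since $Y^\circ\subset\phi(X)$, we also get $Z^\circ\subset Z_\alg\cap\pi(X)$.

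\smallskip
(c), (f) It now suffices to show that \emph{the open set $Z^\circ$ contains every point $z$ of height $\le1$}. By Lemma~\ref{pole.lem} we have $z\in\pi(X)$. So $y:=\bar\phi(z)$ is not in $N$, and $\height y\le1$ by (a). Being constructible, $N$ contains the generic points of the components of $\overline N$. In particular $\overline N\neq Y$, and every point of $\overline N\setminus N$ has height $\ge2$. Thus $y\in Y^\circ$.

\smallskip
(d) By what was just shown and Lemma~\ref{pole.lem},
$$
R\subset\OOO(Z^\circ)\subset\bigcap_{\height\pp=1}R_\pp=R,
$$
and $\OOO(Z^\circ)=\OOO(Y^\circ)$ by (e).

\smallskip
(g) Let $U\subset Z\setminus\overline M$ be a non-empty open subscheme of finite type. The map $U\to Y$ is birational, and injective by (b), hence an open immersion. Its image is open and lies in $\phi(X)$, so $U\subset Z^\circ$. Therefore $Z_\alg\setminus\overline M=Z^\circ$, and (e) applies.
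\end{proof}

\subsection*{The topology of the image}

\begin{proof}[Proof of Proposition~\ref{homeo.prop}]
Since $Y$ is normal and $K/Q(S)$ is purely inseparable, the normalization of $Y$ in $K$ maps homeomorphically onto $Y$. So we may assume that $\phi$ is strongly separating. By (d) and normality, $R=\OOO(Y\setminus H)$. Hence $R_f=S_f$ for all $f\in S$ vanishing on $H$, and $\bar\phi$ is an isomorphism over $Y\setminus H$. This proves that the condition is sufficient.

Conversely, let $x\in X(\kk)$ be such that $y:=\phi(x)$ lies on a component $H_1$ of $H$. Take a rational function on $Y$ with a pole along $H_1$, and clear its other poles with an element of $S$ which is not identically zero on $H_1$. The result $r$ lies in $\OOO(Y\setminus H)=R$. After adding a general constant, $r(x)\ne0$ and $r$ vanishes along no component of $H$.

Some prime divisor $E\subset Y$ along which $r$ vanishes passes through $y$. Otherwise $1/r$ would be regular at $y$, and zero there because $y\in H_1$, although $r$ is regular at $x$. As $E\not\subset H$, the generic point of $E$ is $\bar\phi(z)$ for some $z\in\pi(X)$, and $r(z)=0$. Thus $\bar\phi(z)$ specializes to $\phi(x)$, while $z$ does not specialize to $\pi(x)$. So the bijection is not a homeomorphism.
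\end{proof}

\section{The Separating Variety}\label{sepvar.sec}

\subsection*{Definitions and result}
Now let $\kk$ have characteristic zero, and let $V$ be a non-trivial finite-dimensional representation of $\Ga$. Put
$$
u(s):=\begin{bmatrix}1&s\\0&1\end{bmatrix},\quad
u^-(s):=\begin{bmatrix}1&0\\s&1\end{bmatrix},\quad
\tau(t):=\begin{bmatrix}t&0\\0&t^{-1}\end{bmatrix},\quad
\sigma:=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
$$
We extend the action to $\SL_2$, with $s\in\Ga$ acting as $u(s)$. A \name{Jordan} block of size $m+1$ then becomes the simple module $V[m]$. Let $V_j$ be the subspace on which $\tau(t)$ acts by $t^j$, and write $v_j$ for the component of $v$ in $V_j$. The element $\sigma$ maps $V_j$ onto $V_{-j}$ and generates the action of the \name{Weyl} group on $V_0$. With $V^+:=\bigoplus_{j>0}V_j$ and $P:=V_0\oplus V^+$, define
\begin{align*}
\SSS_V&:=\{(v,v')\in V\times V\mid f(v)=f(v')\text{ for all }f\in\OOO(V)^{\Ga}\},\\
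\Gamma_V&:=\{(v,u(s)v)\mid v\in V,\ s\in\kk\},\\
C&:=\{(v,v')\in P\times P\mid v'_0=v_0\},\\
C_\sigma&:=\{(v,v')\in P\times P\mid v'_0=\sigma v_0\}.
\end{align*}
The last two are linear subspaces of dimension $\dim V_0+2\dim V^+=\dim V$.

\begin{thm}[{\cite[Theorem~7.5]{DK}}]\label{sepvar.thm}
If $\sigma$ acts trivially on $V_0$, or if $V\simeq V[2]\oplus\kk^m$, then $\SSS_V=\overline{\Gamma_V}$. In all other cases $\SSS_V$ has exactly two irreducible components, $\overline{\Gamma_V}$ and $C$, of dimensions $\dim V+1$ and $\dim V$.
\end{thm}

\subsection*{Proof of Theorem~\ref{sepvar.thm}}
The Slice Theorem is used in \cite{DK} for the following lemma. We compute instead the limit of the graph of $u(s)$ for $s\to\infty$. Such limits of graphs underlie the hinges of \name{Neretin} \cite{Ne}.

\begin{lem}\label{graph.lem}
$\overline{\Gamma_V}=\Gamma_V\cup C_\sigma$.
\end{lem}

\begin{proof}
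Let $E\subset\mathbb P^1\times V\times V$ be the closure of $\{(s,v,u(s)v)\mid s\in\kk,\ v\in V\}$. Since $\mathbb P^1$ is complete, $\overline{\Gamma_V}$ is the union of $\Gamma_V$ and the fiber of $E$ at $s=\infty$. Put $s=-1/t$. The identity
$$
u^-(t)\,u(-1/t)\,u^-(t)=\sigma\,\tau(t)
$$
turns $v'=u(s)v$ into $w'=\tau(t)w$, where $w:=u^-(-t)v$ and $w':=\sigma^{-1}u^-(t)v'$. This change of coordinates is an automorphism of $\Aff^1\times V\times V$, the fiber $t=0$ included. For $t\neq0$, the equation $w'=\tau(t)w$ reads
$$
w'_j=t^jw_j\quad(j\ge0),\qquad w_j=t^{-j}w'_j\quad(j<0).
$$
These polynomial equations define an affine space with $t$ as one of its coordinates, so they also define $E$ at $t=0$. There $w=v$ and $w'=\sigma^{-1}v'$, and they say that $v,v'\in P$ and $v'_0=\sigma v_0$.
\end{proof}

\begin{lem}\label{union.lem}
$\SSS_V=\Gamma_V\cup C_\sigma\cup C$.
\end{lem}

\begin{proof}
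The set $\SSS_V$ is a closed equivalence relation containing $\Gamma_V$, hence $C_\sigma$. If $(v,v')\in C$, then $(v,\sigma v_0)$ and $(v',\sigma v_0)$ lie in $C_\sigma$. So $C\subset\SSS_V$ as well. For the converse let $(v,v')\in\SSS_V$. As in \cite{DK}, we use the classical quadratic invariants outside $P$ (see also \cite{ElKo}) and closed $\SL_2$-orbits on $P$.

Suppose that one of the two vectors, say $v$, is not in $P$. Let $D$ be the derivation of $\OOO(V)$ given by the $\Ga$-action. Each simple summand $V[m]$ has coordinates $x_0,\dots,x_m$, where $x_i$ is the coordinate on the weight space of weight $2i-m$, such that $Dx_0=0$ and $Dx_i=x_{i-1}$ for $i>0$. For some summand, the first non-zero coordinate $x_l(v)$ has $2l<m$. Put
$$
f:=\sum_{i=0}^{2l}(-1)^ix_ix_{2l-i},\qquad
g:=\sum_{i=1}^{2l+1}(-1)^{i+1}\,i\,x_ix_{2l+1-i}.
$$
Then $Dg=f$, $Df=0$, and $f(v')=f(v)=\pm x_l(v)^2\ne0$. The morphism $\rho(w):=u(-g(w)/f(w))\,w$ on $\{f\neq0\}$ is invariant, so its coordinates are invariants divided by powers of $f$. Hence $\rho(v)=\rho(v')$, and $(v,v')\in\Gamma_V$.

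Suppose now that $v,v'\in P$. Then $(v_0,v'_0)\in\SSS_V$, because $C\subset\SSS_V$. The diagonal torus $T$ fixes $v_0$, so the orbit of $v_0$ under the upper triangular group is its $\Ga$-orbit, which is closed. As the flag variety is complete, $\SL_2v_0$ is closed, and so is $\SL_2v_0'$. Invariants of a reductive group separate closed orbits \cite[II.3.2]{Kr}, so $v'_0=\gamma v_0$ for some $\gamma\in\SL_2$. The maximal tori $T$ and $\gamma^{-1}T\gamma$ of the stabilizer of $v_0$ are conjugate in it. We can thus choose $\gamma$ in the normalizer $T\cup\sigma T$ of $T$, and $(v,v')\in C\cup C_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sepvar.thm}]
By the two lemmas, $\SSS_V=\overline{\Gamma_V}\cup C$. A general orbit is a curve, so $\overline{\Gamma_V}$ is irreducible of dimension $\dim V+1$. It remains to decide when $C\subset\overline{\Gamma_V}$, that is, when $C\setminus C_\sigma\subset\Gamma_V$. This condition says that $v_0+V^+$ is a single orbit for each $v_0\in V_0$ with $\sigma v_0\ne v_0$.

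The condition is empty if $\sigma$ is trivial on $V_0$. Otherwise it forces $\dim V^+=1$, which leaves only $V\simeq V[2]\oplus\kk^m$. For this $V$, such a $v_0$ has a non-zero component in $V[2]$, and its orbit is indeed the line $v_0+V^+$.
\end{proof}

\end{document}
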